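\documentclass[aps,pre,showkeys,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{An optimal fluctuation inequality for Markov systems from the multi-kangaroo process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $N\times N$ matrix which solves the multi-kangaroo process bounds the entropy production statistics of every jump process that is thermalized at least as fast by each of its $N$ baths. The bound holds at finite times, under driving, and for quantum master equations. We prove that it is optimal for all rates and temperatures and at every point of the generating function.
\end{abstract}

\keywords{Kangaroo process, entropy production, large deviations, spectral gap}

\maketitle

\section{Introduction}

A small system placed between several heat baths produces entropy at a fluctuating rate. The fluctuation theorem \cite{ls,seifert} fixes a symmetry of these fluctuations but not their size, which can be computed in few models. One of them is the multi-kangaroo process of Van den Broeck and Toral \cite{vt,vt2}, in which bath $\nu=1,\dots,N$ replaces the state by a fresh equilibrium sample at a constant rate $k_\nu$. They obtained the asymptotic cumulant generating function as the largest eigenvalue of an $N\times N$ matrix, and suggested that such results might guide the study of realistic dynamics.

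For general dynamics, progress has since come from inequalities. The parabolic bound behind the thermodynamic uncertainty relation \cite{pbs,gingrich} says that fluctuations cannot be too rare. Concentration inequalities go in the opposite direction. They were developed for occupation times \cite{lezaud,lp}, where Le\'on and Perron already used a single kangaroo as a comparison process, and now cover currents of jump processes \cite{itur}, quantum trajectories \cite{qconc} and diffusions \cite{bg}. These results concern time-independent dynamics and require nonequilibrium input, such as the mean current and the gap of the symmetrized full generator. Tail bounds drawn from the fluctuation theorem \cite{mk} require the mean and variance. Logarithmic Sobolev inequalities bound the mean entropy production in terms of the instantaneous distribution \cite{bao}.

Here we ask what follows from equilibrium data alone, namely the partition function and the rate at which each bath by itself thermalizes the system. We find that the entropy $\Sigma$ produced in a time $t$ obeys
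\begin{equation}\label{intro}
\frac{\ln\langle e^{\lambda\Sigma}\rangle}{\lambda(1+\lambda)}\ \geq\ 4\gamma t
\qquad\text{for all real }\lambda\neq0,-1,
\end{equation}
where $-\gamma$ is the kangaroo cumulant generating function of \cite{vt} at $\lambda=-1/2$ (we set $k_B=1$). In particular $\langle\Sigma\rangle\geq4\gamma t$ and $\mathrm{Prob}(\Sigma\leq0)\leq e^{-\gamma t}$. The transition rates need not factorize, the time need not be long, and the system may be driven or quantum. We also construct systems that approach equality in (\ref{intro}) for all $\lambda$ and $t$ at once. The kangaroo matrix therefore gives the exact solution of an extremal problem over all Markov jump dynamics. To our knowledge, both the inequality and its optimality are new.

Section \ref{kangaroo} defines the comparison with a kangaroo process, whose rates we allow to depend on the state. The inequality is proved in section \ref{inequality} for classical systems and in section \ref{quantum} for quantum ones. Its long-time form is discussed in section \ref{ld}, and optimality is established in section \ref{optimality}. Section \ref{models} gives explicit formulas and section \ref{perspectives} lists open questions.

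\section{Multi-kangaroo process}
\label{kangaroo}

We consider a Markov jump process on a discrete or continuous set of states $x$; in the first case integrals stand for sums. Bath $\nu$ induces transitions at rate $W_\nu(x\to y)$. It obeys detailed balance with respect to a positive probability density $\pi_\nu$:
\begin{equation}\label{db}
c_\nu(x,y)\equiv\pi_\nu(x)W_\nu(x\to y)=c_\nu(y,x).
\end{equation}
For heat baths, $\pi_\nu(x)=e^{-\beta_\nu\epsilon(x)}/Z(\beta_\nu)$. The speed at which the bath relaxes an observable $h$ is measured by the Dirichlet form
\begin{equation}
\E_\nu[h]=\frac12\int dx\,dy\;c_\nu(x,y)\,[h(x)-h(y)]^2 .
\end{equation}

Given bounded positive functions $k_\nu(x)$, the reference kangaroo process has rates
\begin{equation}
W^K_\nu(x\to y)=\frac{k_\nu(x)\,k_\nu(y)\,\pi_\nu(y)}{\bar k_\nu},\qquad \bar k_\nu=\int dx\;k_\nu\pi_\nu .
\end{equation}
These satisfy (\ref{db}), so thermodynamic consistency does not force $k_\nu$ to be constant. Constant $k_\nu$ gives the model of \cite{vt}. Our basic assumption is that each bath is at least as fast as its kangaroo:
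\begin{equation}\label{hyp}
\E_\nu[h]\ \geq\ \E^K_\nu[h]=\int dx\;k_\nu\pi_\nu h^2-\frac1{\bar k_\nu}\left(\int dx\;k_\nu\pi_\nu h\right)^2
\qquad\text{for all }h\in L^2(\pi_\nu).
\end{equation}
For constant $k_\nu$ the right-hand side is $k_\nu$ times the equilibrium variance of $h$. Then (\ref{hyp}) just says that the spectral gap of bath $\nu$ is at least $k_\nu$. Every bath that connects all states of a finite system satisfies it for some $k_\nu>0$.

The central quantity is the following infimum over probability densities $P$:
\begin{equation}\label{gamma}
\gamma=\inf_P\sum_\nu\E^K_\nu\left[\sqrt{P/\pi_\nu}\right]
=\inf_P\left\{\int dx\;kP-\sum_\nu\left(\int dx\;u_\nu\sqrt P\right)^2\right\},
\end{equation}
where $k(x)=\sum_\nu k_\nu(x)$ and $u_\nu=k_\nu\sqrt{\pi_\nu/\bar k_\nu}$. Since $u_\nu>0$, $\gamma$ is the bottom of the spectrum of the symmetric operator
\begin{equation}\label{H}
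\mathsf H=k(x)-\sum_\nu|u_\nu\rangle\langle u_\nu| .
\end{equation}
Clearly $0\leq\gamma\leq k_*\equiv\operatorname{ess\,inf}k$. For $s<k_*$, the inequality $\mathsf H\geq s$ is equivalent to $\sum_\nu|\tilde u_\nu\rangle\langle\tilde u_\nu|\leq1$, with $\tilde u_\nu=u_\nu/\sqrt{k-s}$. This sum has the same nonzero eigenvalues as the Gram matrix of the $\tilde u_\nu$. Writing $\Lambda$ for the largest eigenvalue, we conclude that $\gamma$ is fixed by an $N\times N$ matrix:
\begin{equation}
\gamma=\sup\{s<k_*:\ \Lambda[A(s)]\leq1\},\qquad A_{\mu\nu}(s)=\int dx\;\frac{u_\mu(x)u_\nu(x)}{k(x)-s}.
\end{equation}
For constant rates this becomes
\begin{equation}\label{gram}
\gamma=k-\Lambda\left[\sqrt{k_\mu k_\nu}\,B_{\mu\nu}\right],\qquad
B_{\mu\nu}=\int dx\,\sqrt{\pi_\mu\pi_\nu}=\frac{Z\big((\beta_\mu+\beta_\nu)/2\big)}{\sqrt{Z(\beta_\mu)Z(\beta_\nu)}},
\end{equation}
the last form applying to heat baths. Up to a diagonal similarity, this is the matrix of \cite{vt} at $\lambda=-1/2$. It is positive semidefinite with trace $k$, so $\gamma>0$ unless all the $\pi_\nu$ coincide.

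\section{Fluctuation inequality}
\label{inequality}

We now let $W_\nu$, $\pi_\nu$ and $k_\nu$ depend on the time $\tau\in[0,t]$, with (\ref{db}) and (\ref{hyp}) holding at each instant. The initial density $P_0$ is positive and otherwise arbitrary, and $P_t$ is the density at time $t$. Until further notice, the escape rate $r(x)=\sum_\nu\int dy\,W_\nu(x\to y)$ is bounded by some $r_{\max}$, whose value will not enter the result. The total entropy production is \cite{seifert}
\begin{equation}
\Sigma=\Delta+\ln\frac{P_0(x_0)}{P_t(x_t)},
\end{equation}
where the entropy $\Delta$ of the baths increases by $\ln[\pi_\nu(y)/\pi_\nu(x)]$ at each jump $x\to y$ due to bath $\nu$. We proceed to prove our first result:
\begin{equation}\label{main}
\boxed{\ \frac{\ln\langle e^{\lambda\Sigma}\rangle}{\lambda(1+\lambda)}\geq4\Gamma,\qquad\Gamma=\int_0^td\tau\;\gamma(\tau),\qquad\lambda\neq0,-1.\ }
\end{equation}

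Let $X_\tau(y)\,dy$ be the expectation of $P_0(x_0)^\lambda e^{\lambda\Delta(\tau)}$ restricted to the event $x_\tau\in dy$. Then $X_0=P_0^{1+\lambda}$, $\langle e^{\lambda\Sigma}\rangle=\int dy\,P_t^{-\lambda}X_t$, and
\begin{equation}\label{tilted}
\partial_\tau X(y)=\sum_\nu\int dx\;X(x)\,W_\nu(x\to y)\left[\frac{\pi_\nu(y)}{\pi_\nu(x)}\right]^\lambda-r(y)X(y).
\end{equation}
For general rates this equation does not close on finitely many integrals of $X$. We follow instead one nonlinear integral, as is done in the theory of hypercontractivity \cite{gross}:
\begin{equation}
n(\tau)=\int dy\;R_\tau(y),\qquad R=X^{1/(1+\lambda)},\qquad n(0)=1.
\end{equation}
The point of this exponent is that it symmetrizes the contributions of all baths simultaneously. Multiplying (\ref{tilted}) by $R(y)^{-\lambda}$ and integrating, we get
\begin{equation}\label{ndot}
(1+\lambda)\,\dot n=G_\lambda[R]\equiv\sum_\nu\int dx\,dy\;R(x)W_\nu(x\to y)\left(e^{\lambda a_\nu(x,y)}-1\right),
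\end{equation}
where
\begin{equation}\label{aff}
a_\nu(x,y)=\ln\frac{f_\nu(x)}{f_\nu(y)},\qquad f_\nu=\frac R{\pi_\nu}.
\end{equation}
Now $R(x)W_\nu(x\to y)=c_\nu(x,y)\sqrt{f_\nu(x)f_\nu(y)}\,e^{a_\nu/2}$, and $a_\nu$ is antisymmetric. Averaging the integrand with its image under $x\leftrightarrow y$ gives
\begin{equation}\label{G}
G_\lambda[R]=4\lambda(1+\lambda)\sum_\nu\frac12\int dx\,dy\;c_\nu(x,y)\left[\sqrt{f_\nu(x)}-\sqrt{f_\nu(y)}\right]^2\Theta_\lambda(a_\nu).
\end{equation}
Here, with $z=1+2\lambda$, so that $z^2-1=4\lambda(1+\lambda)$,
\begin{equation}\label{Theta}
\Theta_\lambda(a)=\frac{\cosh(za/2)-\cosh(a/2)}{(z^2-1)[\cosh(a/2)-1]}
=\frac{\sum_{i\geq1}(1+z^2+\dots+z^{2i-2})\,(a/2)^{2i}/(2i)!}{\sum_{i\geq1}(a/2)^{2i}/(2i)!}.
\end{equation}
The series shows that $\Theta_\lambda\geq1$, which is the Stroock--Varopoulos inequality \cite{sv}. It also shows that $\Theta_\lambda(a)>1$ if $a\neq0$ and $\lambda\neq-1/2$, and that $\Theta_\lambda(a)\to1$ as $a\to0$, uniformly for bounded $\lambda$.

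Equations (\ref{ndot}), (\ref{G}), (\ref{hyp}) and (\ref{gamma}) now yield
\begin{equation}\label{gronwall}
\frac{\dot n}{\lambda}\geq4\sum_\nu\E_\nu\left[\sqrt{R/\pi_\nu}\right]\geq4\gamma n,
\qquad\text{hence}\qquad\frac{\ln n(t)}{\lambda}\geq4\Gamma .
\end{equation}
With the probability density $\hat R=R_t/n(t)$ we have
\begin{equation}\label{jensen}
\langle e^{\lambda\Sigma}\rangle=n(t)^{1+\lambda}\int dy\;\hat R\,\big(P_t/\hat R\big)^{-\lambda}.
\end{equation}
The power $w\mapsto w^{-\lambda}$ is convex if $\lambda(1+\lambda)>0$ and concave if $\lambda(1+\lambda)<0$. By Jensen's inequality, the last integral is at least $1$ in the first case and at most $1$ in the second. In both cases $\ln\langle e^{\lambda\Sigma}\rangle/[\lambda(1+\lambda)]\geq\lambda^{-1}\ln n(t)$, and (\ref{main}) follows.

For an infinite state space we still have to justify (\ref{ndot}). Equation (\ref{tilted}) holds in integrated form, by conditioning on the last jump, and $e^{r_{\max}\tau}X_\tau(y)$ is nondecreasing in $\tau$. We check that $X$ is finite and that $n$ is bounded on $[0,t]$.

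Suppose first that $-1<\lambda<0$, and put $q=1/(1+\lambda)>1$. The gain term of bath $\nu$ maps $X=\pi_\nu^{1+\lambda}h$ to $\pi_\nu(y)^{1+\lambda}\int dx\,W_\nu(y\to x)h(x)$. By Jensen's inequality and (\ref{db}), its norm on $L^q(dx)$ is at most $r_{\max}$. Hence $n=\|X\|_q^q$ is bounded. For the other values of $\lambda$ we may assume $\langle e^{\lambda\Sigma}\rangle<\infty$, since otherwise (\ref{main}) is trivial. Then $X_t$ is finite almost everywhere, and
\[
e^{-r_{\max}t}X_0\leq X_\tau\leq e^{r_{\max}t}X_t .
\]
For $\lambda<-1$, the left inequality bounds $R_\tau$ by a multiple of $P_0$. For $\lambda>0$, the right one bounds it by a multiple of $R_t$, and $n(t)^{1+\lambda}\leq\langle e^{\lambda\Sigma}\rangle$ by H\"older's inequality. In all cases $R_\tau(y)$ is absolutely continuous in $\tau$ for almost every $y$, the loss term is integrable, and the gain term has a fixed sign. Tonelli's theorem then gives the time integral of (\ref{ndot}), which completes the proof.

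For $-1<\lambda<0$ the bound on the escape rates can be dropped. It suffices that $\sup_\tau r(x)$ is finite for each $x$ and that the number of jumps in $[0,t]$ is almost surely finite. Indeed, keep only the trajectories that stay in the set where $\sup_\tau r(x)\leq r_{\max}$, so that $R=0$ outside this set and $n(0)\leq1$. Jumps leaving the set enter (\ref{G}) with $\Theta_\lambda(\infty)=1/(1-z^2)\geq1$. The restricted expectation of $e^{\lambda\Sigma}$ is therefore at most $e^{4\lambda(1+\lambda)\Gamma}$, and we let $r_{\max}\to\infty$ by monotone convergence.

Two consequences follow from this range of $\lambda$. Using $\lambda\langle\Sigma\rangle\leq\ln\langle e^{\lambda\Sigma}\rangle$ and letting $\lambda\to0^-$, we find
\begin{equation}\label{mean}
\langle\Sigma\rangle\geq4\Gamma .
\end{equation}
Markov's inequality with $\lambda=(\Sigma_0-4\Gamma)/(8\Gamma)$ gives
\begin{equation}\label{tail}
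\mathrm{Prob}(\Sigma\leq\Sigma_0)\leq\exp\left[-\frac{(4\Gamma-\Sigma_0)^2}{16\Gamma}\right],\qquad|\Sigma_0|<4\Gamma .
\end{equation}
The identity $\langle e^{-\Sigma}\rangle=1$ only gives the bound $e^{\Sigma_0}$, which is larger by the factor $\exp[(4\Gamma+\Sigma_0)^2/(16\Gamma)]$.

\section{Quantum systems}
\label{quantum}

Consider a finite-dimensional system with $\dot\rho=-\mathrm i[H,\rho]+\sum_\nu\mathcal D_{\nu,0}\,\rho$, where
\begin{equation}
\mathcal D_{\nu,\lambda}X=\sum_{i\in\nu}\left(e^{\lambda\omega_i}L_iXL_i^\dagger-\tfrac12\{L_i^\dagger L_i,X\}\right).
\end{equation}
The jump $L_i$ delivers the entropy $\omega_i$ to its bath. Detailed balance means that the jumps of bath $\nu$ are paired, $i\leftrightarrow\bar\imath$, with
\begin{equation}\label{qdb}
\omega_{\bar\imath}=-\omega_i,\qquad L_{\bar\imath}=e^{-\omega_i/2}L_i^\dagger,\qquad\pi_\nu L_i\pi_\nu^{-1}=e^{\omega_i}L_i,
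\end{equation}
for a density matrix $\pi_\nu>0$. Weak-coupling generators have this form \cite{davies}; see \cite{jpw} for their long-time entropy fluctuations. The Hamiltonian $H$ is arbitrary, and everything may depend on time. In place of (\ref{hyp}) we assume that the eigenvalue $0$ of $\mathcal D_{\nu,0}$ is simple and that all others are at most $-k_\nu$. We will show that (\ref{main}) holds with $B_{\mu\nu}=\Tr(\sqrt{\pi_\mu}\sqrt{\pi_\nu})$ in (\ref{gram}).

As usual \cite{hp}, the system is measured at times $0$ and $t$ in the eigenbases of $\rho_0>0$ and $\rho_t$. The entropy production $\Sigma$ is the sum of the $\omega_i$ along the trajectory plus the logarithm of the ratio of the initial and final eigenvalues. Thus $\langle e^{\lambda\Sigma}\rangle=\Tr(\rho_t^{-\lambda}X_t)$, where
\begin{equation}
\dot X=-\mathrm i[H,X]+\sum_\nu\mathcal D_{\nu,\lambda}X,\qquad X_0=\rho_0^{1+\lambda}.
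\end{equation}
The matrix $X$ stays positive definite, because its no-jump part does and the remainder is positive semidefinite. Put $R=X^{1/(1+\lambda)}=\sum_mR_m|m\rangle\langle m|$ and $n=\Tr R$. Then $(1+\lambda)\dot n=\Tr(R^{-\lambda}\dot X)$. The Hamiltonian drops out of this trace, which equals
\begin{equation}
G_\lambda[R]=\sum_{i,m,m'}R_m\,|\langle m'|L_i|m\rangle|^2\left(e^{\lambda a}-1\right),\qquad a=\omega_i+\ln\frac{R_m}{R_{m'}} .
\end{equation}
By (\ref{qdb}), the exchange $(i,m,m')\to(\bar\imath,m',m)$ reverses the sign of $a$ and multiplies the prefactor by $e^{-a}$. This is the property that led to (\ref{G}). Since $\Theta_\lambda\geq\Theta_{-1/2}=1$, we obtain
\begin{equation}\label{qG}
\frac{G_\lambda[R]}{4\lambda(1+\lambda)}\geq-G_{-1/2}[R]=-\sum_\nu\Tr\left(\sqrt R\;\mathcal D_{\nu,-1/2}\sqrt R\right).
\end{equation}

The first two relations in (\ref{qdb}) make $\mathcal D_{\nu,-1/2}$ self-adjoint for the scalar product $\Tr(X^\dagger Y)$. The third gives
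\[
\mathcal D_{\nu,-1/2}X=\pi_\nu^{-1/4}\,\mathcal D_{\nu,0}\big(\pi_\nu^{1/4}X\pi_\nu^{1/4}\big)\,\pi_\nu^{-1/4},
\]
so this operator has the spectrum of $\mathcal D_{\nu,0}$ and the null vector $\sqrt{\pi_\nu}$. The right-hand side of (\ref{qG}) is therefore at least $\sum_\nu k_\nu[n-(\Tr\sqrt R\sqrt{\pi_\nu})^2]$, which is at least $\gamma n$ by the Gram matrix argument. This proves $\lambda^{-1}\ln n(t)\geq4\Gamma$.

Finally, write $\rho_t=\sum_bp_b|b\rangle\langle b|$. The integral in (\ref{jensen}) becomes $\sum_{m,b}|\langle b|m\rangle|^2\hat R_m(p_b/\hat R_m)^{-\lambda}$. The weights $|\langle b|m\rangle|^2\hat R_m$ sum to one and give $p_b/\hat R_m$ the mean value one, so Jensen's inequality applies as before. We conclude that (\ref{main}), (\ref{mean}) and (\ref{tail}) hold for quantum systems.

\section{Large deviations}
\label{ld}

We return to a classical system, now with finitely many states and no driving, and with $\pi_\nu$ not all equal. The limit $\phi_\lambda=\lim_{t\to\infty}t^{-1}\ln\langle e^{\lambda\Sigma}\rangle$ is the largest eigenvalue of the operator in (\ref{tilted}). It is the same for $\Sigma$ and $\Delta$, and satisfies $\phi_\lambda=\phi_{-1-\lambda}$ \cite{ls}. Let $\psi_j=\sup_\lambda(\lambda j-\phi_\lambda)$ be the large deviation function of $j=\Sigma/t$, and $\sigma=\phi'_0$ the mean entropy production rate. From (\ref{main}),
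\begin{equation}\label{asym}
\frac{\phi_\lambda}{\lambda(1+\lambda)}\geq4\gamma,\qquad\sigma\geq4\gamma .
\end{equation}
The parabolic bound \cite{pbs,gingrich} states that $\psi_j\leq(j-\sigma)^2/(4\sigma)$. Outside $[-1,0]$, the first inequality in (\ref{asym}) would also follow from this bound and $\sigma\geq4\gamma$. Inside the interval it goes the other way, and encloses $\psi_j$ between two parabolas of the same family:
\begin{equation}
\frac{(j-4\gamma)^2}{16\gamma}\leq\psi_j\leq\frac{(j-\sigma)^2}{4\sigma},\qquad|j|\leq4\gamma .
\end{equation}

For the kangaroo process at $\lambda=-1/2$, the operator in (\ref{tilted}) is $-\mathsf H$, so $\psi_0=-\phi_{-1/2}=\gamma$. Among all dynamics obeying (\ref{hyp}), the kangaroo thus has the slowest decay of the probability of negative entropy production.

At any other $\lambda\neq0,-1$, the kangaroo does not attain (\ref{asym}). To see this, write the positive eigenvector of (\ref{tilted}) as $R^{1+\lambda}$ with $\sum_xR=1$, so that $\phi_\lambda=G_\lambda[R]$. Since $R$ cannot equal all the $\pi_\nu$, some $a_\nu(x,y)$ is nonzero, and there $\Theta_\lambda>1$. One might then hope to replace the parabola in (\ref{asym}) by the full kangaroo function $\phi_\lambda$ of \cite{vt}. The next section shows that this is impossible.

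\section{Optimality}
\label{optimality}

Fix any finite spectrum $\epsilon(x)$, any rates $k_\nu(x)>0$, and any inverse temperatures $0<\beta_1\leq\dots\leq\beta_N$ with $\beta_1<\beta_N$. Our second result is that there is a sequence of finite, undriven systems, obtained by adding levels of high energy, with the following properties:
\begin{enumerate}
\item[(a)] The added levels have a vanishing effect on $\gamma$, and on $Z(\beta)$ for every $\beta>0$.
\item[(b)] Each system obeys (\ref{db}) and (\ref{hyp}), where $k_\nu$ is given the value $\max_xk_\nu(x)$ on the added levels. For constant $k_\nu$, the gap of bath $\nu$ is exactly $k_\nu$.
\item[(c)] In the steady state, for all real $\lambda$ and all $t>0$,
\begin{equation}\label{sharp}
\boxed{\ t^{-1}\ln\langle e^{\lambda\Sigma}\rangle\to4\gamma\lambda(1+\lambda),\qquad\phi_\lambda\to4\gamma\lambda(1+\lambda),\qquad\sigma\to4\gamma.\ }
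\end{equation}
\end{enumerate}
The derivation of (\ref{main}) shows what is needed. The state must be held at the minimizer of (\ref{gamma}), all jumps must have small $a_\nu$, and (\ref{hyp}) must be an equality for $h=\sqrt{f_\nu}$. That fast reversible transitions can hold a chosen state at no extra cost is an idea of Horowitz, Zhou and England \cite{hze}, who use additional reservoirs. Here the given baths must do the job. They act through high-lying levels, as in the three-level maser \cite{maser}.

We first choose the levels. To a state with energy $\epsilon$ and weight $p>0$ we assign the numbers $v_\nu=\ln p+\beta_\nu\epsilon$. Each $v_\nu$ is a fixed convex combination of $v_1$ and $v_N$. Conversely, any point $(v_1,v_N)$ of the plane defines a weighted state through
\begin{equation}
\epsilon=\frac{v_N-v_1}{\beta_N-\beta_1},\qquad p=e^{v_1-\beta_1\epsilon}.
\end{equation}
The original states receive the weights that minimize (\ref{gamma}), which are positive by the Perron--Frobenius theorem. They lie in some square $[-v_0,v_0]^2$ with $v_0>0$. For large $\ell$, we add states along the broken line
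\begin{equation}
(-\ell,-v_0)\ \longrightarrow\ (-\ell,\ell)\ \longrightarrow\ (v_0,\ell),
\end{equation}
with spacing at most $1/\ell$. We include the three vertices and the point $(v_1(x),\ell)$ for each original state $x$.

This takes $O(\ell^2)$ states, all with $\epsilon\geq(\ell-v_0)/(\beta_N-\beta_1)$ and $p\leq e^{v_0-\beta_1\epsilon}$. Their total weight and their contribution to $Z(\beta)$ therefore vanish as $\ell\to\infty$. Up to an operator of vanishing norm, the new operator (\ref{H}) is the direct sum of the old one and a constant not smaller than $k_*\geq\gamma$. This proves (a).

From now on $\pi_\nu$ refers to the enlarged system, $P$ denotes the normalized weights, and $f_\nu=P/\pi_\nu$. Since the added states have vanishing total weight under $P$ and each $\pi_\nu$, the second form in (\ref{gamma}) gives
\begin{equation}\label{conv}
\sum_\nu\E^K_\nu\left[\sqrt{f_\nu}\right]\to\gamma\qquad(\ell\to\infty).
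\end{equation}
Note that $\ln f_\nu$ equals $v_\nu$ up to a constant. We call two states tied by bath $\nu$ if they have the same $f_\nu$. The construction has two features.

(i) Ties connect all states. The first segment is tied by bath $1$, the second by bath $N$, and they share a vertex. Each original state is tied by bath $1$ to a state of the second segment.

(ii) For each $\nu$, consecutive distinct values of $\ln f_\nu$ differ by at most $1/\ell$. Indeed, along the broken line $v_\nu$ grows in steps of at most this size, from a value not above $-v_0$ to a value not below $v_0$.

We next choose the rates of bath $\nu$, omitting the index on auxiliary quantities. Let $g_1<g_2<\dots$ be the values of $\sqrt{f_\nu}$, and $\mathcal C_1,\mathcal C_2,\dots$ the corresponding classes of tied states. Put
\begin{equation}
m(x)=k_\nu(x)\pi_\nu(x),\qquad w_l=\sum_{x\in\mathcal C_l}m(x),\qquad
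b_l=\frac{\sum_{i\leq l<j}w_iw_j(g_j-g_i)}{\bar k_\nu\,(g_{l+1}-g_l)}>0 .
\end{equation}
For a parameter $M\geq1$, we define the rates through (\ref{db}) and
\begin{equation}
c_\nu(x,y)=c_\nu(y,x)=m(x)m(y)\times
\begin{cases}
M/w_l,&x,y\in\mathcal C_l,\\
b_l/(w_lw_{l+1}),&x\in\mathcal C_l,\ y\in\mathcal C_{l+1},
\end{cases}
\end{equation}
with no transitions between classes further apart.

To verify (\ref{hyp}), let $h_l$ be the average of $h$ over $\mathcal C_l$ with weights $m$, and let $V=\sum_l\sum_{x\in\mathcal C_l}m(x)[h(x)-h_l]^2$. A mean square is at least the square of the mean, so
\begin{equation}
\E_\nu[h]\geq MV+\sum_lb_l(h_{l+1}-h_l)^2,\qquad\text{whereas}\qquad
\E^K_\nu[h]=V+\frac1{\bar k_\nu}\sum_{i<j}w_iw_j(h_j-h_i)^2 .
\end{equation}
As in the path method for spectral gaps \cite{ds}, the Cauchy--Schwarz inequality gives
\begin{equation}
(h_j-h_i)^2\leq(g_j-g_i)\sum_{l=i}^{j-1}\frac{(h_{l+1}-h_l)^2}{g_{l+1}-g_l}.
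\end{equation}
Summing with the weights $w_iw_j/\bar k_\nu$ reproduces the coefficients $b_l$, so $\E_\nu[h]\geq\E^K_\nu[h]$. Every step is an equality for the nonconstant function $h=\sqrt{f_\nu}$. This proves (b).

Now evaluate (\ref{G}) at $R=P$. Jumps within a class have $a_\nu=0$, so $G_\lambda[P]$ does not depend on $M$. All other jumps have $|a_\nu|\leq1/\ell$ by (ii), so $\Theta_\lambda\to1$. Together with $\E_\nu[\sqrt{f_\nu}]=\E^K_\nu[\sqrt{f_\nu}]$ and (\ref{conv}), this gives
\begin{equation}\label{Glim}
G_\lambda[P]\to4\gamma\lambda(1+\lambda),\qquad\partial_\lambda G_\lambda[P]\big|_{\lambda=0}\to4\gamma\qquad(\ell\to\infty),
\end{equation}
uniformly for bounded $\lambda$.

It remains to show that $G_\lambda[P]$ governs the statistics when $M\to\infty$ at fixed $\ell$. Let $\tilde\Sigma=\Delta+\ln[P(x_0)/P(x_t)]$, which is the sum of the $a_\nu$ over all jumps. The expectation $F_t(x)$ of $e^{\lambda\tilde\Sigma}$, starting from $x$, obeys
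\begin{equation}
\dot F=(M\mathsf T+\mathsf S_\lambda)F,\qquad F_0=1 .
\end{equation}
Here $M\mathsf T$ generates the jumps within classes, which are not tilted, and $\mathsf S_\lambda$ is the tilted generator of the others. We work in $L^2(P)$ and denote averages over $P$ by a bar, so that $\overline{\mathsf S_\lambda1}=G_\lambda[P]$.

Within a class, $P(x)W_\nu(x\to y)=f_\nu(x)c_\nu(x,y)$ is symmetric. Hence $\mathsf T$ is self-adjoint and nonpositive. By (i) it annihilates only the constants, and so has a gap $\kappa>0$. It follows that $\|F_t\|\leq e^{t\|\mathsf S_\lambda\|}$, and variation of constants gives
\begin{equation}
\|F_t-\overline{F_t}\|\leq\frac{\|\mathsf S_\lambda\|\,e^{t\|\mathsf S_\lambda\|}}{M\kappa}.
\end{equation}
Therefore $d\overline F/dt=\overline{\mathsf S_\lambda F}=G_\lambda[P]\,\overline F+O(1/M)$, and $F_t=e^{tG_\lambda[P]}+O(1/M)$.

Write the steady state as $P(1+\xi)$ with $\overline\xi=0$. It satisfies $M\mathsf T\xi=-\mathsf S_0^\dagger(1+\xi)$, so $\xi=O(1/M)$. Thus $\Sigma-\tilde\Sigma=O(1/M)$ uniformly over trajectories, and $\ln\langle e^{\lambda\Sigma}\rangle=tG_\lambda[P]+O(1/M)$. Averaging the increments $a_\nu$ in the steady state likewise gives $\sigma=\partial_\lambda G_\lambda[P]|_{\lambda=0}+O(1/M)$.

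Finally, $\phi_\lambda$ is the largest eigenvalue of $M\mathsf T+\mathsf S_\lambda$. It lies between the smallest and largest row sums, which do not depend on $M$. Its positive eigenvector $h$, normalized by $\overline h=1$, obeys $M\mathsf Th=(\phi_\lambda-\mathsf S_\lambda)h$. Hence $h=1+O(1/M)$ and $\phi_\lambda=\overline{\mathsf S_\lambda h}=G_\lambda[P]+O(1/M)$.

All these estimates are uniform for bounded $\lambda$ and $t$. We choose $M=M(\ell)$ so that the errors are below $1/\ell$ for $|\lambda|,t\leq\ell$. Then (\ref{Glim}) gives (\ref{sharp}), which completes the proof. The same systems show that the constant in the quantum bound cannot be increased. One takes the jump operators $\sqrt{W_\nu(x\to y)}\,|y\rangle\langle x|$, with the rates for $x=y$ large enough that coherences decay faster than $k_\nu$.

We close by showing that no other combination of heats has such an upper bound. Let $Q_\nu$ be the heat given to bath $\nu$, and consider the growth rate of $\langle\exp\sum_\nu\chi_\nu Q_\nu\rangle$. If $\chi_\nu=\lambda\beta_\nu+\mathrm{const}$, it equals $\phi_\lambda$ by energy conservation. Otherwise there are three baths and heats $q_\nu$ with $\sum q_\nu=\sum\beta_\nu q_\nu=0$ and $\theta=\sum\chi_\nu q_\nu\neq0$. Add three high levels with these spacings. On top of the kangaroo rates, join them in a cycle, using one bath per link, with rates proportional to $M$. Condition (\ref{hyp}) is preserved. At $M=1$ the forward and backward rates of the cycle have the same product $w$, so its tilted generator $\mathsf C$ has $\det(-\mathsf C)=-2w(\cosh\theta-1)<0$. It therefore has an eigenvalue $\mu>0$. The largest eigenvalue of the full tilted generator is monotone in its entries and at least that of any principal block. The growth rate is thus at least $M\mu-\max_xk(x)$, which is unbounded.

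\section{Model systems}
\label{models}

For two baths with gaps $k_1$ and $k_2$, (\ref{gram}) gives
\begin{equation}\label{two}
\gamma=\frac k2-\sqrt{\left(\frac{k_1-k_2}2\right)^2+k_1k_2B^2},\qquad
B=\frac{Z\big((\beta_1+\beta_2)/2\big)}{\sqrt{Z(\beta_1)Z(\beta_2)}} .
\end{equation}
In a finite system, the steady heat current from the hot bath $1$ to the cold bath $2$ is $\sigma/(\beta_2-\beta_1)$. Hence $4\gamma/(\beta_2-\beta_1)$ is the smallest heat leak compatible with these gaps, in the sense of section \ref{optimality}. For small $\eta_C=1-T_2/T_1$ one has $1-B^2=C\eta_C^2/4+O(\eta_C^3)$, with $C$ the heat capacity, and
\begin{equation}
4\gamma=\frac{k_1k_2}{k_1+k_2}\,C\eta_C^2+O(\eta_C^3).
\end{equation}
This is the linear response result of \cite{vt}. The kangaroo conductance $Ck_1k_2/(k_1+k_2)$ is therefore the least possible one.

For a density of states proportional to $(\epsilon-\epsilon_0)^{\alpha-1}$, one finds
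\begin{equation}
B=\left(\frac{2\sqrt{T_1T_2}}{T_1+T_2}\right)^\alpha .
\end{equation}
With $k_1=k_2=k/2$ we have $\gamma=k(1-B)/2$, while the kangaroo produces entropy at the rate $\alpha k(T_1-T_2)^2/(4T_1T_2)$ \cite{vt}. Take $\alpha=1$ and $T_1=4T_2$. Every dynamics with these gaps then has $\langle\Sigma\rangle\geq2kt/5$ and $\mathrm{Prob}(\Sigma\leq0)\leq e^{-kt/10}$ at all times. The steady kangaroo has $\langle\Sigma\rangle=9kt/16$. As $T_1/T_2\to\infty$ the kangaroo rate diverges, whereas $4\gamma\to2k$.

For the level populations of a harmonic oscillator,
\begin{equation}
B=\frac{\sqrt{\sinh(\beta_1\hbar\omega/2)\,\sinh(\beta_2\hbar\omega/2)}}{\sinh[(\beta_1+\beta_2)\hbar\omega/4]} .
\end{equation}
Since (\ref{mean}) and (\ref{tail}) allow unbounded escape rates, they cover the usual damping by single quanta as well as kangaroo jumps. If the temperatures or couplings are modulated, one integrates (\ref{two}) over time.

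\section{Perspectives}
\label{perspectives}

A single eigenvalue of the multi-kangaroo problem determines how little entropy a Markov system can produce, given its partition function and the thermalization rates of its baths. It does so for the mean and for every exponential moment. The extremal statistics is Gaussian, with mean $4\gamma t$ and variance $8\gamma t$, and meets that of the kangaroo in the decay rate of negative fluctuations.

Three questions remain open. Our optimal systems use extra levels of vanishing equilibrium weight. When the spectrum is fixed exactly, the optimum can be larger, as it is for two levels, where every dynamics is a kangaroo. Optimality for a prescribed driving protocol, or for prescribed noncommuting $\pi_\nu$, has not been addressed. Finally, (\ref{hyp}) requires each bath to thermalize the whole system on its own. It would be useful to solve the same extremal problem for baths that act on different parts of a system.

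\end{document}
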